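\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Dif}{{\rm Diff}(\C^{n},0)}
\newcommand{\Difh}{\widehat{\rm Diff}(\C^{n},0)}
\newcommand{\Vf}{{\mathcal X}(\C^{n},0)}
\newcommand{\Vfh}{\hat{\mathcal X}(\C^{n},0)}
\newcommand{\VfN}{\hat{\mathcal X}_{N}(\C^{n},0)}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Derived length of groups of local diffeomorphisms]
{A short proof of the derived length bounds for groups of local diffeomorphisms}
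\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 37F75, 20F16; Secondary: 17B66, 32H50}
\maketitle

\section*{Abstract}
Martelo and Rib\'on bounded the derived length of a solvable group of local
diffeomorphisms of $\C^{n}$ in terms of $n$. They also found the sharp bounds $2n$,
$2n-1$ and $n$ for connected, unipotent and nilpotent groups. We give a short proof of
all these results. The three estimates for vector fields come from a single
eigenvector, and their sharpness from a single finite difference formula.

\section{Introduction}
Zassenhaus \cite{Zassenhaus} showed that the derived length $l(G)$ of a solvable group
$G$ of $n\times n$ matrices is bounded in terms of $n$ alone. Newman \cite{Newman}
computed the best bound, which we call $\rho(n)$. The group $\Dif$ of germs of
biholomorphisms fixing the origin and its formal completion $\Difh$ are infinite
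dimensional, but they obey a bound of the same kind.

\begin{teo}
\label{teo:general}
Every solvable subgroup $G$ of $\Difh$ satisfies $l(G)\leq 2n-1+\rho(n)$.
\end{teo}

This theorem and the four below are due to Martelo and Rib\'on \cite{MR}; only the
proofs are at issue here. Solvable groups of germs occur as holonomy groups in the
integrability theory of foliations \cite{Paul} and in the study of analytic actions on
surfaces \cite{Ghys}. Rib\'on \cite{Ribon} later showed that the optimal bound in
theorem \ref{teo:general} is $2n+1$ when $2\leq n\leq 5$. We do not pursue that
refinement.

Let $j^{1}G\subset GL(n,\C)$ be the group of linear parts of $G$. We call $G$
\emph{connected} if the Zariski closure of $j^{1}G$ is connected. This holds whenever
$j^{1}G$ is connected in the usual or the Zariski topology. We call $G$
\emph{unipotent} if $j^{1}G$ consists of unipotent matrices. Let $\Vf$ and $\Vfh$ be
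the Lie algebras of convergent and of formal vector fields that vanish at the origin.

\begin{teo}
\label{teo:connected}
A connected solvable subgroup of $\Difh$ has derived length at most $2n$. Equality holds
for some subgroup of $\Dif$ with connected linear part.
\end{teo}

\begin{teo}
\label{teo:algebra}
A solvable Lie subalgebra of $\Vfh$ has derived length at most $2n$. Equality holds for
some subalgebra of $\Vf$.
\end{teo}

\begin{teo}
\label{teo:unipotent}
A unipotent solvable subgroup of $\Difh$ has derived length at most $2n-1$. Equality
holds for some unipotent subgroup of $\Dif$.
\end{teo}

As in \cite{MR}, theorem \ref{teo:general} follows at once: the derived group
$G^{(\rho(n))}$ has trivial linear part, so theorem \ref{teo:unipotent} applies to it.

\begin{teo}
\label{teo:nilpotent}
A nilpotent subgroup of $\Difh$ has derived length at most $n$. Equality holds for some
unipotent nilpotent subgroup of $\Dif$.
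\end{teo}

The upper bound for $n=2$ in theorem \ref{teo:nilpotent} goes back to Ghys \cite{Ghys}.

We keep from \cite{MR} the plan of passing to a Lie algebra of vector fields and
following its rank along the derived series. The rank inequalities of proposition
\ref{pro:rank} are also theirs. Makedonskyi and Petravchuk \cite{MP} later proved the
bounds $2r$ and $r$ for solvable and nilpotent Lie algebras of derivations of rank $r$,
by separate arguments on chains of ideals. They treat neither groups nor the bound
$2n-1$, on which theorem \ref{teo:general} rests. Both papers apply Lie's theorem to a
finite dimensional representation over a field of first integrals, and so do we. The
simplifications are the following.
\begin{itemize}
\item The pro-algebraic closure of $G$ and its Lie theory are not needed. Connected
groups reduce to unipotent ones, and for these the logarithms suffice (section
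\ref{sec:lie}).
\item To find the span of a derived algebra it is enough to take brackets with an ideal
of full rank (lemma \ref{lem:key}). Because of this, one eigenvector gives the solvable,
unipotent and nilpotent estimates together. We need no matrices of derivatives, no
adapted chain of ideals and no extension of derivations to a larger field.
\item A short induction (lemma \ref{lem:linear}) replaces the classification of
irreducible nilpotent linear groups.
\item One commutator formula verifies the examples (section \ref{sec:examples}).
\end{itemize}
The whole content of theorem \ref{teo:general} lies in section \ref{sec:lie}, lemma
\ref{lem:key} and proposition \ref{pro:rank}.

\section{Notations}
For a group or a Lie algebra we write $G^{(j)}$ for the derived series, with
$G'=G^{(1)}$, and ${\mathcal C}^{j}G$ for the descending central series. Group
commutators are $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. Lie algebras are
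complex unless another field is named.

Let $\fm$ be the maximal ideal of $\hat{\mathcal O}=\C[[x_{1},\ldots,x_{n}]]$ and let
$J_{k}=\fm/\fm^{k+1}$. The action $f\mapsto f\circ\varphi^{-1}$ identifies $\Difh$ with
the automorphism group of the algebra $\hat{\mathcal O}$. A diffeomorphism $\varphi$ and
a vector field $X\in\Vfh$ induce operators $\varphi_{k}$ and $X_{k}$ on $J_{k}$, and are
determined by them. We write $G_{k}$ and $\fg_{k}$ for the images of a group $G$ and of a
Lie algebra $\fg$. Let $\VfN$ be the set of elements of $\Vfh$ with nilpotent linear
part. Since $\fm^{j}/\fm^{j+1}$ is the $j$th symmetric power of $J_{1}$, every $X_{k}$ is
nilpotent if $X\in\VfN$, and every $\varphi_{k}$ is unipotent if $j^{1}\varphi$ is.

If $j^{1}\varphi$ is unipotent, the operators $\log\varphi_{k}$ define an element
$\log\varphi$ of $\VfN$. Indeed, on $J_{k}$ the identity
$\varphi_{k}^{t}(fg)=\varphi_{k}^{t}(f)\varphi_{k}^{t}(g)$ is polynomial in $t$ and true
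for $t\in{\mathbb Z}$. Its derivative at $t=0$ is the Leibniz rule.

Besides the Campbell--Hausdorff formula and the Jordan decomposition, we use the
following textbook facts. The last one serves only for theorem \ref{teo:nilpotent}.
\begin{itemize}
\item (Lie, \cite[Part I, Chapter V]{Serre}) A solvable Lie algebra of endomorphisms of a
nonzero finite dimensional space over an algebraically closed field of characteristic $0$
has a common eigenvector.
\item (Kolchin and Lie--Kolchin, \cite[17.5, 17.6]{Humphreys}) A subgroup of $GL(N,\C)$
is triangular in some basis if it consists of unipotent matrices, or if it is solvable
with connected Zariski closure.
\item (Suprunenko--Ty\v{s}kevi\v{c}, \cite[7.10, 7.11]{Wehrfritz}) In a nilpotent
algebraic subgroup of $GL(N,\C)$, the diagonalizable elements and the unipotent elements
form two subgroups that commute with each other.
\end{itemize}

\section{Lie algebras of unipotent groups}
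\label{sec:lie}
For a group $U$ of unipotent complex matrices, let $L(U)$ be the Lie algebra generated by
the logarithms of its elements. The next lemma is part of the classical Malcev
correspondence, which Ghys \cite{Ghys} applied to diffeomorphisms. We include a proof.

\begin{lem}
\label{lem:malcev}
If $N$ is a normal subgroup of $U$, then $L([U,N])=[L(U),L(N)]$.
\end{lem}
\begin{proof}
By Kolchin's theorem we may take $L(U)$ strictly upper triangular. For $\alpha\in U$,
each of the operators $\Ad\alpha-Id$ and $\ad(\log\alpha)$ is then a polynomial without
constant term in the other. Since $\Ad\alpha$ preserves $L(N)$, it follows that $L(N)$ is
an ideal of $L(U)$. So both sides of the claimed equality are ideals, and it suffices to
see that they lie in the same ideals $\fj$ of $L(U)$.

The Campbell--Hausdorff formula makes $L(U)/\fj$ a group and
$\alpha\mapsto\log\alpha+\fj$ a homomorphism. Hence $L([U,N])\subset\fj$ if and only if
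$\alpha\beta\alpha^{-1}$ and $\beta$ have the same image for all $\alpha\in U$ and
$\beta\in N$. This says that $\Ad\alpha-Id$ kills the class of $\log\beta$, or
equivalently that $[\log\alpha,\log\beta]\in\fj$. As centralizers in $L(U)/\fj$ are
subalgebras, the condition amounts to $[L(U),L(N)]\subset\fj$.
\end{proof}

\begin{pro}
\label{pro:transfer}
Let $G\subset\Difh$ be a unipotent group and let $\fg$ be the Lie algebra generated by
$\{\log\varphi:\varphi\in G\}$. Then $\fg\subset\VfN$ and $l(\fg)=l(G)$. If $G$ is
nilpotent, so is $\fg$.
\end{pro}
\begin{proof}
We have $\fg_{k}=L(G_{k})$, which consists of nilpotent operators by Kolchin's theorem.
Lemma \ref{lem:malcev} gives $\fg_{k}^{(j)}=L(G_{k}^{(j)})$ and
${\mathcal C}^{j}\fg_{k}=L({\mathcal C}^{j}G_{k})$ by induction on $j$. A term of one of
these series for $G$ or $\fg$ is trivial exactly when it acts trivially on every $J_{k}$.
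The result follows.
\end{proof}

\section{Upper bounds for the derived length}
\label{sec:bounds}
Let $K$ be the fraction field of $\hat{\mathcal O}$ and $\overline{K}$ an algebraic
closure. We work inside the complex Lie algebra
${\mathcal D}=\bigoplus_{i}K\,\partial/\partial x_{i}$ of derivations of $K$.

\begin{defi}
For a subalgebra $\fg\subset{\mathcal D}$, let $K\fg$ be its $K$-linear span. Its
\emph{rank} is $\rk\fg=\dim_{K}K\fg\leq n$. A \emph{first integral} of $\fg$ is an element
of $K$ killed by all of $\fg$. The first integrals form a field that depends only on
$K\fg$.
\end{defi}

All the upper bounds come from the following statement.

\begin{pro}
\label{pro:rank}
Let $\fg\neq0$ be a solvable Lie subalgebra of $\Vfh$.
\begin{itemize}
\item[(a)] We have $\rk\fg^{(2)}<\rk\fg$.
\item[(b)] If $\fg$ is nilpotent, then $\rk\fg'<\rk\fg$.
\item[(c)] If $\fg\subset\VfN$, then $\rk\fg'<n$.
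\end{itemize}
\end{pro}

The proof uses the next lemma twice. For $\fh=\fa$, part (i) is a computation found in
\cite[section 4]{MR} and in \cite[proof of Theorem 2]{MP}; the latter also contains a
related remark on centralizers.

\begin{lem}
\label{lem:key}
Let $\fa$ be an ideal of a subalgebra $\fh\subset{\mathcal D}$, with $K\fa=K\fh$. Put
$W=K[\fh,\fa]$, and choose $V_{1},\ldots,V_{m}\in\fa$ giving a basis of $K\fh/W$. Then
\begin{itemize}
\item[(i)] the coordinates in this basis of any $Z\in\fh$ are first integrals of $\fh$;
\item[(ii)] $\fh'\subset W$.
\end{itemize}
\end{lem}
\begin{proof}
Since $[\fh,\fa]$ is an ideal of $\fh$, the rule $[Y,fX]=Y(f)X+f[Y,X]$ gives
$[\fh,W]\subset W$. Write $Z\equiv\sum f_{i}V_{i}$ modulo $W$. The same rule gives
\[ [Y,Z]\equiv\sum_{i}Y(f_{i})V_{i}\pmod W\qquad\text{for all }Y\in\fh. \]
If $Y\in\fa$, the left side lies in $W$, so $Y(f_{i})=0$. As $K\fa=K\fh$, we get
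$Y(f_{i})=0$ for all $Y\in\fh$. This is (i), and the congruence now gives (ii).
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:rank}]
Let $\fa$ be the last term of the derived series of $\fg$ with $K\fa=K\fg$, and let $F$ be
their common field of first integrals. Let $E$ be the $F$-span of the image of $\fa$ in
the nonzero space $K\fg/K\fa'$. By lemma \ref{lem:key}(i) with $\fh=\fa$, some $F$-basis
of $E$ is a $K$-basis of $K\fg/K\fa'$.

Since $\fa$ and $\fa'$ are ideals and $\fg$ kills $F$, brackets with $\fg$ act
$F$-linearly on $E$. These operators span a solvable Lie algebra over $F$. By Lie's
theorem they have a common eigenvector in ${\rm Hom}_{F}(E,\overline{F})$, where
$\overline{F}$ is the algebraic closure of $F$ in $\overline{K}$. Extending it
$K$-linearly, we get a nonzero $K$-linear map $\theta:K\fg\to\overline{K}$ vanishing on
$\fa'$, and a character $\chi:\fg\to\overline{F}$, such that
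\begin{equation}
\label{equ:eigen}
\theta([Z,X])=\chi(Z)\,\theta(X)\qquad\text{for all }Z\in\fg,\ X\in\fa.
\end{equation}
The subalgebra $\fh=\ker\chi$ contains $\fg'$. It also contains $\fa$, which acts
trivially on $E$. By (\ref{equ:eigen}), $\theta$ vanishes on $[\fh,\fa]$, hence on $\fh'$
by lemma \ref{lem:key}(ii). Therefore
\[ \rk\fh'<\rk\fg. \]
This proves (a), because $\fg^{(2)}\subset\fh'$.

For (b) and (c) it now suffices to show that $\chi=0$. Fix $Z\in\fg$ and $X\in\fa$ with
$\theta(X)\neq0$. Iterating (\ref{equ:eigen}) gives
\begin{equation}
\label{equ:iterate}
\theta\big((\ad Z)^{j}X\big)=\chi(Z)^{j}\,\theta(X).
\end{equation}
In case (b) the left side is zero for large $j$, so $\chi(Z)=0$.

In case (c) we may assume $\rk\fg=n$. Then $K\fg={\mathcal D}$ and $F=\C$, so
$\chi(Z)\in\C$ and $\theta$ takes values in $K$. Multiplying $\theta$ by a common
denominator, we arrange that all $\theta(\partial/\partial x_{i})$ lie in
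$\hat{\mathcal O}$. For each $k$ the operator $Z_{k}$ is nilpotent, so for large $j$ the
field $(\ad Z)^{j}X$ acts as zero on $J_{k}$. Its coefficients, and with them the left
side of (\ref{equ:iterate}), then lie in $\fm^{k+1}$. If $\chi(Z)\neq0$, this gives
$\theta(X)\in\bigcap_{k}\fm^{k+1}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in theorems \ref{teo:connected},
\ref{teo:algebra} and \ref{teo:unipotent}]
Applying (a) along the derived series gives $l(\fg)\leq2\rk\fg\leq2n$ for every solvable
$\fg\subset\Vfh$.

If $G$ is unipotent and solvable, take $\fg$ as in proposition \ref{pro:transfer}. By (c),
\[ l(G)=l(\fg)\leq1+2\rk\fg'\leq2n-1. \]

If $G$ is connected and solvable, then $j^{1}G$ is triangular by the Lie--Kolchin theorem.
Thus $G'$ is unipotent, and $l(G)\leq1+l(G')\leq2n$.
\end{proof}

This completes the proof of theorem \ref{teo:general}. For nilpotent groups we need one
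more fact about matrices.

\begin{lem}
\label{lem:linear}
A nilpotent group $H\subset GL(n,\C)$ of diagonalizable matrices satisfies $l(H)\leq n$.
\end{lem}
\begin{proof}
We use induction on $n$, and may assume that $H$ is not abelian. Choose $z$ in the second
center of $H$ but not in the center. The map $h\mapsto[z,h]$ is a homomorphism from $H$ to
its center, so $H'$ commutes with $z$. The eigenspaces of $z$ therefore split $\C^{n}$
into $H'$-invariant subspaces of dimension less than $n$. By induction $l(H')\leq n-1$.
\end{proof}

\begin{proof}[Proof of the upper bound in theorem \ref{teo:nilpotent}]
If $G$ is unipotent and nilpotent, proposition \ref{pro:transfer} and repeated use of (b)
give $l(G)=l(\fg)\leq\rk\fg\leq n$.

For a general nilpotent $G$ we split off the semisimple part, as in \cite{MR}. Let
$\varphi\in G$. The Jordan factors of $\varphi_{k}$ are automorphisms of the algebra
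$J_{k}$, since these form an algebraic group. By uniqueness they are compatible as $k$
varies, so they define $\varphi_{s},\varphi_{u}\in\Difh$ with
$\varphi=\varphi_{s}\varphi_{u}$. The Zariski closure of each $G_{k}$ is nilpotent. By the
Suprunenko--Ty\v{s}kevi\v{c} theorem, $\varphi\mapsto\varphi_{s}$ and
$\varphi\mapsto\varphi_{u}$ are thus homomorphisms on $G$. Their images $G_{s}$ and
$G_{u}$ are nilpotent, and $G$ embeds in $G_{s}\times G_{u}$.

The first paragraph gives $l(G_{u})\leq n$. An element of $G_{s}$ that is trivial on
$J_{1}$ is both unipotent and diagonalizable on every $J_{k}$, so it is the identity.
Hence $G_{s}$ embeds in $GL(J_{1})$, and $l(G_{s})\leq n$ by lemma \ref{lem:linear}.
\end{proof}

\section{Examples}
\label{sec:examples}
We build the examples one variable at a time. Commutator computations of this kind are
standard for triangular polynomial automorphisms; see for instance \cite{FP}. Write
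$x=(x_{1},\ldots,x_{n})$ and $y=x_{n+1}$, and put
\[ T_{f}(x,y)=(x,y+f(x)),\qquad S_{f}(x,y)=(x,e^{f(x)}y). \]
A transformation $h$ of the variables $x$ is extended by fixing $y$, and we set
$\Delta_{h}f=f\circ h-f$.

\begin{lem}
\label{lem:difference}
Let $\Gamma$ be a group of transformations with $T_{f}\in\Gamma$ and
$h\in\Gamma^{(d-1)}$, where $h$ is as above. Then $T_{\Delta_{h}^{d}f}\in\Gamma^{(d)}$.
The same holds with $S$ in place of $T$.
\end{lem}
\begin{proof}
We have $[h^{-1},T_{g}]=T_{\Delta_{h}g}$ and $[h^{-1},S_{g}]=S_{\Delta_{h}g}$ for any $g$.
Apply this $d$ times, noting that $h\in\Gamma^{(j)}$ for all $j<d$.
\end{proof}

The solvable examples are slight variants of those in \cite{MR} and \cite{MP}. Let
$\Gamma_{n}\subset\Dif$ be the group of germs of the form
\[ x_{1}\mapsto\frac{\lambda x_{1}}{1+\mu x_{1}},\qquad
x_{j}\mapsto a_{j}x_{j}+b_{j}\quad(2\leq j\leq n), \]
where $a_{j},b_{j}\in\C\{x_{1},\ldots,x_{j-1}\}$, $\lambda\neq0$, $a_{j}(0)\neq0$ and
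$b_{j}(0)=0$. Let $\fs_{n}\subset\Vf$ be the Lie algebra of vector fields
\[ (\lambda x_{1}+\mu x_{1}^{2})\frac{\partial}{\partial x_{1}}
+\sum_{j=2}^{n}(a_{j}x_{j}+b_{j})\frac{\partial}{\partial x_{j}}, \]
where $\lambda,\mu\in\C$, $a_{j},b_{j}\in\C\{x_{1},\ldots,x_{j-1}\}$ and $b_{j}(0)=0$.

\begin{pro}
We have $l(\Gamma_{n})=l(\fs_{n})=2n$.
\end{pro}
\begin{proof}
In the coordinate $1/x_{1}$ the group $\Gamma_{1}$ is the affine group of the line. The
projection $\Gamma_{n+1}\to\Gamma_{n}$ has metabelian kernel. Thus $l(\Gamma_{n})\leq2n$,
and likewise $l(\fs_{n})\leq2n$.

We find by induction $h_{n}\in\Gamma_{n}^{(2n-1)}$ such that
$\Delta_{h_{n}}^{d}(x_{n}^{d})\neq0$ for all $d\geq1$; in particular $h_{n}\neq Id$. Take
$h_{1}=x_{1}/(1-x_{1})$. It is a translation in $1/x_{1}$, and
$\Delta_{h_{1}}(x_{1}^{k})=kx_{1}^{k+1}+\cdots$. Given $h_{n}$, put
$f=\Delta_{h_{n}}^{2n}(x_{n}^{2n})\neq0$. Lemma \ref{lem:difference} shows that $S_{f}$ and
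$T_{f}$ lie in $\Gamma_{n+1}^{(2n)}$. Their commutator
\[ h_{n+1}=[S_{f},T_{f}]=T_{c},\qquad c=(e^{f}-1)f\neq0, \]
lies in $\Gamma_{n+1}^{(2n+1)}$, and $\Delta_{h_{n+1}}^{d}(y^{d})=d!\,c^{d}\neq0$.

In the same way we find $A_{n}\in\fs_{n}^{(2n-1)}$ with $A_{n}^{d}(x_{n}^{d})\neq0$ for all
$d\geq1$. Start with
$A_{1}=[x_{1}\partial_{x_{1}},x_{1}^{2}\partial_{x_{1}}]=x_{1}^{2}\partial_{x_{1}}$. Given
$A_{n}$, put $f=A_{n}^{2n}(x_{n}^{2n})$. Bracketing $x_{n}^{2n}\partial_{y}$ and
$x_{n}^{2n}y\partial_{y}$ with $A_{n}$ a total of $2n$ times each shows that
$f\partial_{y}$ and $fy\partial_{y}$ lie in $\fs_{n+1}^{(2n)}$. Take
$A_{n+1}=[f\partial_{y},fy\partial_{y}]=f^{2}\partial_{y}$.
\end{proof}

The group $j^{1}\Gamma_{n}$ consists of all invertible lower triangular matrices, so it is
connected. The group $\Gamma_{n}'$ is unipotent of derived length $2n-1$. This completes
the proofs of theorems \ref{teo:connected}, \ref{teo:algebra} and \ref{teo:unipotent}.

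\subsection{Nilpotent groups}
Nilpotent groups of polynomial automorphisms of $\C^{n}$ of derived length $n$ are known;
see \cite{ET} and \cite{Abboud}. We choose one that has a fixed point at infinity. The
formulas extend the planar example in the introduction of \cite{MR}.

Give the variable $u_{j}$ the weight $j!$, and let $\deg$ be the weighted degree. Let
$U_{n}$ be the set of polynomial maps
\[ u_{j}\mapsto u_{j}+P_{j}(u),\qquad\deg P_{j}<j!\qquad(1\leq j\leq n). \]
The polynomial $P_{j}$ involves only $u_{1},\ldots,u_{j-1}$, and $P_{1}$ is a constant.

\begin{pro}
The set $U_{n}$ is a nilpotent group of derived length $n$. It is isomorphic to a unipotent
subgroup of $\Dif$.
\end{pro}
\begin{proof}
The elements of $U_{n}$ are the polynomial automorphisms $\varphi$ such that
$\deg(f\circ\varphi-f)<\deg f$ for all polynomials $f\neq0$. So $U_{n}$ is a group. It acts
faithfully by unitriangular matrices on the polynomials of degree at most $n!$, so it is
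nilpotent. The projection $U_{n+1}\to U_{n}$ has abelian kernel, whence $l(U_{n})\leq n$.

We claim that $U_{n}^{(n-1)}$ contains a translation $h:u_{n}\mapsto u_{n}+c$ with
$c\in\C^{*}$. This is clear for $n=1$; suppose it holds for $n$. Since
$n\cdot n!<(n+1)!$, the map $T_{u_{n}^{n}}$ lies in $U_{n+1}$. By lemma
\ref{lem:difference}, $U_{n+1}^{(n)}$ contains the translation of $u_{n+1}$ by
$\Delta_{h}^{n}(u_{n}^{n})=n!\,c^{n}$. This proves the claim, so $l(U_{n})=n$.

Finally, make the birational change of variables $u_{1}=1/x_{1}$ and
$u_{j}=x_{j}/x_{1}^{j!}$ for $j\geq2$. The elements of $U_{n}$ become
\[ x_{1}\mapsto\frac{x_{1}}{1+P_{1}x_{1}},\qquad
x_{j}\mapsto\frac{x_{j}+x_{1}^{j!}P_{j}(u)}{(1+P_{1}x_{1})^{j!}}\quad(j\geq2). \]
A monomial in $u$ of degree $w$ equals $x_{1}^{-w}$ times a monomial in
$x_{2},\ldots,x_{n}$. Hence $x_{1}^{j!}P_{j}(u)$ is a polynomial in $x_{1},\ldots,x_{j-1}$
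divisible by $x_{1}$. The maps above are therefore holomorphic near $0$, fix $0$ and have
unitriangular linear parts. A rational map is determined by its germ, so we have embedded
$U_{n}$ in $\Dif$.
\end{proof}

This completes the proof of theorem \ref{teo:nilpotent}.

\end{document}
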